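\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\let\eps\varepsilon

\title{On the worst delays for gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat the delays of asynchronous gradient descent as a control and look for the worst one. We prove that the method with step $\eta$ converges for every $L$-smooth function bounded from below, convex or not, and for all delays at most $\tau$, if and only if $\eta L<2\sin\frac{\pi}{4\tau+2}$. We also show that Myshkis's $3/2$ theorem is false for networks whose links have different variable delays, and that it becomes true with the constant $4/3$.
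\end{abstract}

\section{Introduction}\label{intro}

This paper is concerned with iterations of the form
\begin{equation}\label{agd}
x_{t+1}=x_t-\eta\nabla f(x_{s(t)}),\qquad t-\tau\le s(t)\le t,\qquad t=0,1,\dots,
\end{equation}
where $f:\R^d\to\R$ is bounded from below and has an $L$-Lipschitz gradient.

The main case is \emph{asynchronous gradient descent} in its standard form (Algorithm 1 of \cite{mbew}, with a constant step). A server sends $x_0$ to $M$ workers. Whenever a worker returns a gradient, the server makes the step \eqref{agd} and sends the new point to that worker. Thus $s$ takes the value $0$ exactly $M$ times and every positive integer value exactly once. The gradients may return in any order, provided that no delay exceeds $\tau$. We ask for which steps $\eta$ one has $\nabla f(x_t)\to0$, whatever $f$, $x_0$, $M$ and this order. We shall prove that the answer is exactly
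\begin{equation}\label{threshold}
\eta L<a_\tau:=2\sin\frac{\pi}{4\tau+2}.
\end{equation}

\smallskip

Step size conditions for asynchronous methods go back to Tsitsiklis, Bertsekas and Athans \cite{tba}. The usual energy argument gives the sufficient condition $\eta L<2/(2\tau+1)$, see for instance \cite{shy}; the bound \eqref{threshold} is larger by a factor between $3/2$ and $\pi/2$. Later works deal with orders of magnitude. We refer to \cite{ass}, \cite{fj} for rates, to \cite{ksj} for steps of order $1/(L\sqrt{M\tau})$, to \cite{agk} for lower bounds, and to \cite{mbew}, \cite{ksj}, \cite{ej} for modified algorithms. To our knowledge, the exact threshold of the standard algorithm was known only for quadratic $f$ and a constant delay. In that case \eqref{threshold} is due to Levin and May \cite{lm}, and it has been used as a guide for training neural networks \cite{gnhs}.

There are two reasons why this case might not be the worst. First, the Hessian of $f$ changes along the trajectory. Second, a variable delay can be worse than all the constant ones. Indeed $\dot x(t)=-x(\theta(t))$ is asymptotically stable for constant lags $t-\theta(t)$ less than $\pi/2$, while for variable lags the sharp constant is $3/2$ (Myshkis \cite{my}, Yorke \cite{yo}; see \cite{sb} for a recent account).

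\smallskip

The same question arises for networks. In the consensus equation
\begin{equation}\label{cons}
\dot x(t)=-\sum_k A_k\,x(\theta_k(t)),\qquad t-h\le\theta_k(t)\le t,
\end{equation}
the matrices $A_k$ are the Laplacians of the links of a connected undirected weighted graph. Let $\lambda$ be the largest eigenvalue of $\sum_kA_k$. Extending \cite{osm}, Bliman and Ferrari-Trecate \cite{bf} found the exact condition $\lambda h<\pi/2$ for constant lags, equal or not, and the exact condition $\lambda h<3/2$ for one variable lag common to all the links. For variable lags depending on the link they obtained only a sufficient condition. We show that the natural guess $\lambda h<3/2$ is wrong in this case, already for the triangle, and that $\lambda h<4/3$ is sufficient for every graph. We do not determine the best constant between these two values.

\smallskip

Our approach comes from Buttazzo, Carlier and Tahraoui \cite{bct}. They regard the delay as a control, relax it to a measure on the triangle $\{s\le t\}$ with a given first marginal, and write the adjoint equation by means of the second marginal. For asynchronous gradient descent the second marginal is given as well. The search for the worst delay is then a transport problem, for which we find explicit dual potentials. The convexity of the relaxed set of controls turns the resulting inequality into a stability theorem. The adjoint state of \cite{bct} also shows where to perturb Myshkis's extremal delay in order to destabilize \eqref{cons}.

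\smallskip

Section \ref{prel} introduces the relaxed controls, and section \ref{dual} constructs the potentials. In section \ref{exact} we prove \eqref{threshold}, together with its analogue for linear systems with an arbitrary matrix and a version with noise. Section \ref{unbal} deals with delays whose second marginal is free, in particular with \eqref{cons}. Two examples are worked out in section \ref{exampl}.

\section{Preliminaries}\label{prel}

Throughout, $\tau\ge1$ is an integer, $f$ is as above and $f_*:=\inf f$. We shall use the standard inequalities
\begin{equation}\label{smooth}
f(x-v)\le f(x)-\nabla f(x)\cdot v+\frac L2|v|^2,\qquad |\nabla f(x)|^2\le2L\,(f(x)-f_*).
\end{equation}
On $\C^d$, $p\cdot q$ is the real part of the Hermitian product. A \emph{positive matrix} is a real symmetric positive semidefinite matrix, and for such a matrix $P$ we set $|p|_P^2:=Pp\cdot p$. For sequences indexed by $\Z$ we write
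\[\langle g,g'\rangle:=\sum_tg_t\cdot g'_t,\qquad \|g\|^2:=\langle g,g\rangle,\qquad \|g\|_P^2:=\sum_t|g_t|_P^2,\]
and $(Dg)_t:=g_{t+1}-g_t$.

Let $P\ne0$ be a positive matrix and let $\eta$ be its largest eigenvalue. A \emph{balanced memory} is a family $\gamma=(\gamma_{t,s})_{t,s\in\Z}$ of positive matrices such that
\begin{equation}\label{defGamma}
\gamma_{t,s}=0\ \mbox{ unless }0\le t-s\le\tau,\qquad \sum_s\gamma_{t,s}=P,\qquad\sum_t\gamma_{t,s}=P.
\end{equation}
These families form a convex set $\Gamma(P)$. To $\gamma\in\Gamma(P)$ we associate the operator
\[(K_\gamma g)_t:=\sum_s\gamma_{t,s}\,g_s .\]
Note that each $\gamma_{t,s}$ vanishes on the kernel of $P$ and has its range in that of $P$. The relaxed form of \eqref{agd}, in which we allow an error term $r_t\in\R^d$, is
\begin{equation}\label{relaxed}
x_{t+1}=x_t-\sum_s\gamma_{t,s}\nabla f(x_s)+P^{1/2}r_t\quad(t\ge0),\qquad x_t=x_0\quad(t\le0).
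\end{equation}
Matrix weights allow, for instance, a different delay for each coordinate or for each link of a network.

\begin{lem}\label{embed}
Every run of asynchronous gradient descent with delays at most $\tau$ solves \eqref{relaxed} with $r=0$ and some $\gamma\in\Gamma(\eta I)$.
\end{lem}

\begin{proof}
Let $t_1<\dots<t_M\le\tau$ be the steps that use $x_0$. Then $M\le\tau+1$ and $t_i\le\tau-M+i$. Redefine $s(t_i):=i-M$, which does not change the iterates, and set $s(t):=t-M+1$ for $t<0$. Now $s$ is a bijection of $\Z$ with $0\le t-s(t)\le\tau$. Take $\gamma_{t,s(t)}:=\eta I$ and all the other entries equal to zero.
\end{proof}

\begin{lem}\label{cs}
If $A_1,\dots,A_m$ are positive matrices with sum $P$, then
\begin{equation}\label{cs1}
\Big|\sum_kA_kp_k\Big|^2\le\eta\sum_k|p_k|_{A_k}^2\qquad\forall p_1,\dots,p_m\in\C^d.
\end{equation}
In particular $\|K_\gamma g\|\le\sqrt\eta\,\|g\|_P\le\eta\|g\|$ for every $\gamma\in\Gamma(P)$.
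\end{lem}

\begin{proof}
For a unit vector $v$, the Cauchy-Schwarz inequality bounds $(v\cdot\sum_kA_kp_k)^2$ by $|v|_P^2\sum_k|p_k|^2_{A_k}$, which gives \eqref{cs1}. Apply \eqref{cs1} to each row of $\gamma$, sum over $t$ and use the last condition in \eqref{defGamma}.
\end{proof}

For $0<\ell<\pi$ we define the symmetric expression
\begin{equation}\label{defQ}
\begin{split}
Q_\ell(p,q)&:=\frac{(|p|^2+|q|^2)\cos\ell-2\,p\cdot q}{\sin\ell}\\
&=\frac{|p-q|^2}{\sin\ell}-(|p|^2+|q|^2)\tan\frac\ell2,
\end{split}
\end{equation}
and we set $Q_0(p,p):=0$. This is the least value of $\int_0^\ell(|\dot y|^2-|y|^2)$ over paths from $p$ to $q$. The next lemma collects classical facts of the kind that underlie the discrete Wirtinger inequalities \cite{ftt}.

\begin{lem}\label{forms}
Let $p,q,q'\in\C^d$.
\begin{itemize}
\item[(i)] If $\ell,m>0$ and $\ell+m<\pi$, then $Q_\ell(p,q)+Q_m(q,q')\ge Q_{\ell+m}(p,q')$.
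\item[(ii)] If $0<\delta,\beta<\pi/2$, then $Q_\delta(p,q)+|q|^2\tan\beta\ge|p|^2\tan(\beta-\delta)$.
\item[(iii)] If $|\alpha|<\pi$, then $Q_{|\alpha|}(e^{i\alpha}p,p)=0$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the coefficient of $|q|^2$ on the left is $\sin(\ell+m)/(\sin\ell\sin m)>0$. The minimum over $q$ is therefore
\[|p|^2\cot\ell+|q'|^2\cot m-\frac{\sin\ell\sin m}{\sin(\ell+m)}\Big|\frac p{\sin\ell}+\frac{q'}{\sin m}\Big|^2=Q_{\ell+m}(p,q').\]
In (ii), this coefficient is $\cos(\beta-\delta)/(\sin\delta\cos\beta)>0$, and the minimum is
\[\Big(\cot\delta-\frac{\cos\beta}{\sin\delta\cos(\beta-\delta)}\Big)|p|^2=|p|^2\tan(\beta-\delta).\]
Finally (iii) follows from $e^{i\alpha}p\cdot p=|p|^2\cos\alpha$.
\end{proof}

\section{Duality and the worst memory}\label{dual}

For a fixed sequence $g$ of gradients, the memory that does most harm to the descent is the one that minimizes $\langle g,K_\gamma g\rangle$. Since both marginals are fixed, this amounts to maximizing the transport cost $\sum_{t,s}|g_t-g_s|^2_{\gamma_{t,s}}$. Following Kantorovich's method, we bound the cost of a pair $(t,s)$ by a function of $t$ plus a function of $s$.

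To cover nonsymmetric linear systems as well, we include an angle $\alpha$ with $|\alpha|<\pi/2$; gradient descent corresponds to $\alpha=0$. Set
\begin{equation}\label{angles}
\omega:=\frac{\pi-2|\alpha|}{2\tau+1},\qquad H:=\tau\omega+|\alpha|=\frac\pi2-\frac\omega2,
\end{equation}
and
\[a=a_\tau(\alpha):=2\sin\frac\omega2=2\cos H,\]
so that $a_\tau(0)=a_\tau$. Given a sequence $g$ in $\C^d$, define for $m\le n$
\[S_{m,n}:=\sum_{j=m}^{n-1}Q_\omega(g_j,g_{j+1}),\]
and define the potential
\begin{equation}\label{defW}
W_n:=\frac{\sin H}2\Big(S_{n,n+\tau}+(|g_n|^2+|g_{n+\tau}|^2)\tan\frac H2\Big).
\end{equation}

\begin{lem}\label{potential}
For all integers $t,s$ with $0\le t-s\le\tau$, one has
\begin{equation}\label{chord}
|g_t-e^{i\alpha}g_s|^2\le W_{t-\tau}+W_s.
\end{equation}
\end{lem}

\begin{proof}
Set $\ell:=(t-s)\omega+|\alpha|\in[0,H]$, $\delta:=H-\ell=(\tau-t+s)\omega$ and $N:=|g_s|^2+|g_t|^2$. Parts (i) and (iii) of lemma \ref{forms}, together with $\sin\ell\le\sin H$, give
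\begin{equation}\label{middle}
S_{s,t}\ge Q_\ell(e^{i\alpha}g_s,g_t)\ge\frac{|g_t-e^{i\alpha}g_s|^2}{\sin H}-N\tan\frac\ell2.
\end{equation}
If $\ell=0$, all three members vanish. The intervals $[t-\tau,s]$ and $[t,s+\tau]$ both consist of $\delta/\omega$ steps, so parts (i) and (ii) give
\begin{equation}\label{sides}
\begin{split}
S_{t-\tau,s}+|g_{t-\tau}|^2\tan\frac H2&\ge|g_s|^2\tan\Big(\frac H2-\delta\Big),\\
S_{t,s+\tau}+|g_{s+\tau}|^2\tan\frac H2&\ge|g_t|^2\tan\Big(\frac H2-\delta\Big).
\end{split}
\end{equation}
If $\delta=0$, these are identities. Next, since $H/2=(\ell+\delta)/2$ and $H/2-\delta=(\ell-\delta)/2$,
\begin{equation}\label{tan}
\tan\frac H2+\tan\Big(\frac H2-\delta\Big)=\frac{\sin\ell}{\cos^2\frac\ell2-\sin^2\frac\delta2}\ge2\tan\frac\ell2,
\end{equation}
the denominator being $\cos\frac H2\cos(\frac H2-\delta)>0$. Add twice \eqref{middle} to the two inequalities \eqref{sides} and use \eqref{tan}. This yields
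\[S_{t-\tau,t}+S_{s,s+\tau}+\big(|g_{t-\tau}|^2+|g_{s+\tau}|^2+N\big)\tan\frac H2\ge\frac{2|g_t-e^{i\alpha}g_s|^2}{\sin H},\]
which is \eqref{chord}.
\end{proof}

\begin{thm}\label{wirt}
For every $\gamma\in\Gamma(P)$ and every $g\in\ell^2(\Z,\C^d)$, one has, with $a=a_\tau(\alpha)$,
\begin{equation}\label{main}
2\langle g,e^{i\alpha}K_\gamma g\rangle\ge(\tau+1)\,a\,\|g\|_P^2-\frac\tau a\,\|Dg\|_P^2.
\end{equation}
\end{thm}

\begin{proof}
For a positive matrix $A$, let $W_n[A]$ be the potential \eqref{defW} of the sequence $(A^{1/2}g_j)_j$. It is additive in $A$. By lemma \ref{potential},
\[|g_t-e^{i\alpha}g_s|^2_{\gamma_{t,s}}\le W_{t-\tau}[\gamma_{t,s}]+W_s[\gamma_{t,s}].\]
We sum over $(t,s)$, all the series being absolutely convergent. The two marginal conditions in \eqref{defGamma} give
\[2\|g\|_P^2-2\langle g,e^{i\alpha}K_\gamma g\rangle\le2\sum_nW_n[P].\]
By \eqref{defQ} and \eqref{defW}, the right-hand side equals
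\[\frac{\tau\sin H}{\sin\omega}\|Dg\|_P^2+2\sin H\Big(\tan\frac H2-\tau\tan\frac\omega2\Big)\|g\|_P^2.\]
Since $\sin H=\cos\frac\omega2$, we have
\[\frac{\sin H}{\sin\omega}=\frac1a,\qquad2\sin H\tan\frac\omega2=a,\qquad2\sin H\tan\frac H2=2-a,\]
and \eqref{main} follows.
\end{proof}

The potentials are exact for the constant delay. If, say, $\alpha\ge0$ and $g_t=e^{-i\omega t}$, then $S_{m,n}=0$ and $W_n=1-\cos H$, and equality holds in \eqref{chord} precisely when $t-s=\tau$.

\section{Exact stability conditions}\label{exact}

\subsection{Linear equations}

Inequality \eqref{main} applies only to square summable sequences. To show that trajectories are square summable, we deform the memory inside $\Gamma(P)$ into the one with no delay. A homotopy is used for the same purpose in \cite{mr}.

\begin{prop}\label{linprop}
Assume that $P$ is invertible and that $\eta<a_\tau(\alpha)$. There is a constant $C$, depending only on $P$, $\tau$ and $\alpha$, with the following property. If $\gamma\in\Gamma(P)$, $n\in\Z$ and
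\begin{equation}\label{lineq}
z_{t+1}=z_t-e^{i\alpha}(K_\gamma z)_t+r_t\qquad\forall t\ge n,
\end{equation}
then
\begin{equation}\label{linest}
\sum_{t>n}|z_t|^2\le C\Big(\sum_{t=n-\tau}^n|z_t|^2+\sum_{t\ge n}|r_t|^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $T_\gamma:=D+e^{i\alpha}K_\gamma$. For $z\in\ell^2$ we have $2\langle z,Dz\rangle=-\|Dz\|^2$ and $\|Dz\|_P^2\le a\|Dz\|^2$. Theorem \ref{wirt} and lemma \ref{cs} thus give
\[\begin{split}
(\tau+1)\,a\,\|z\|_P^2&\le2\langle z,T_\gamma z\rangle+(\tau+1)\|Dz\|^2\\
&\le2\|z\|\,\|T_\gamma z\|+(\tau+1)\big(\sqrt\eta\,\|z\|_P+\|T_\gamma z\|\big)^2.
\end{split}\]
As $\eta<a$ and $P$ is invertible, there is a constant $C_0$ such that
\begin{equation}\label{apriori}
\|z\|\le C_0\|T_\gamma z\|\qquad\forall z\in\ell^2,\ \forall\gamma\in\Gamma(P).
\end{equation}

Let $X$ and $Y$ be the subspaces of $\ell^2$ formed by the sequences that vanish for $t\le n$ and for $t<n$ respectively. Each $T_\gamma$ is bounded from $X$ to $Y$. Let $\gamma^0$ be the memory with $\gamma^0_{t,t}=P$. The equation $T_{\gamma^0}z=r$ reads $z_{t+1}=(I-e^{i\alpha}P)z_t+r_t$. The matrix $I-e^{i\alpha}P$ has norm less than $1$, because $\eta<2\cos H\le2\cos\alpha$. Hence $T_{\gamma^0}$ maps $X$ onto $Y$. Now $T_\gamma$ is affine in $\gamma$, and \eqref{apriori} holds on the whole segment from $\gamma^0$ to $\gamma$. By the method of continuity (\cite{gt}, Theorem 5.2), surjectivity is preserved along a segment of operators satisfying such a uniform bound. So $T_\gamma$ maps $X$ onto $Y$.

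Finally let $z$ solve \eqref{lineq}, with $r$ square summable. Let $z'$ and $z''$ be the restrictions of $z$ to $(n,\infty)$ and to $[n-\tau,n]$, extended by zero. The sequence $T_\gamma z'$ vanishes for $t<n$ and equals $r-T_\gamma z''$ for $t\ge n$, so it belongs to $Y$. Its preimage in $X$ satisfies the same recursion as $z'$, with the same zero initial data, and therefore equals $z'$. We conclude by applying \eqref{apriori} to $z'$.
\end{proof}

We recall the stability condition for a constant delay (\cite{lm} for real $c$, \cite{le} for complex $c$). All the roots of $\zeta^{\tau+1}-\zeta^\tau+c$ lie in the open unit disc if and only if
\begin{equation}\label{oval}
c=|c|e^{i\alpha}\quad\mbox{with}\quad|\alpha|<\pi/2\quad\mbox{and}\quad0<|c|<a_\tau(\alpha).
\end{equation}
In the next statement, $\Gamma(1)$ is the set of balanced memories with scalar entries and marginals equal to $1$.

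\begin{thm}\label{linthm}
For any square matrix $A$, the following are equivalent:
\begin{itemize}
\item[(i)] all solutions of $x_{t+1}=x_t-Ax_{t-\tau}$ tend to zero;
\item[(ii)] all solutions of $x_{t+1}=x_t-A\sum_s\gamma_{t,s}x_s$ tend to zero geometrically, uniformly in $\gamma\in\Gamma(1)$.
\end{itemize}
\end{thm}

\begin{proof}
The constant delay belongs to $\Gamma(1)$, so (ii) implies (i). If (i) holds, every eigenvalue $c$ of $A$ satisfies \eqref{oval}. Put $A$ in upper triangular form. Each coordinate then solves a scalar equation \eqref{lineq} with the memory $|c|\gamma$, where $r$ involves only the later coordinates. Applying \eqref{linest} from the last coordinate to the first, we find that $\sigma_n:=\sum_{t>n}|x_t|^2$ is finite and satisfies
\begin{equation}\label{tail}
\sigma_n\le C(\sigma_{n-\tau-1}-\sigma_n)\qquad\forall n\ge0,
\end{equation}
with $C$ independent of $\gamma$. Hence $\sigma_n\le\frac C{C+1}\sigma_{n-\tau-1}$, which proves (ii).
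\end{proof}

\subsection{Gradient descent}

\begin{thm}\label{gdthm}
Assume that $\eta L=(1-\eps)a_\tau$ with $0<\eps<1$. Let $\gamma\in\Gamma(P)$, let $x$ solve \eqref{relaxed} and set $F:=f(x_0)-f_*$. Then, for every $N\ge1$,
\begin{equation}\label{gdest}
\sum_{t=0}^N|\nabla f(x_t)|_P^2\le\frac{20F}\eps+\frac{14}{\eps^2}\sum_{t=0}^{N-1}|r_t|^2.
\end{equation}
\end{thm}

\begin{proof}
Write $a:=a_\tau$. Since $3u/\pi\le\sin u\le u$ on $[0,\pi/6]$, we have
\begin{equation}\label{abounds}
(\tau+1)a\ge3/2,\qquad\tau a\le\pi/2.
\end{equation}
Set $g_t:=\nabla f(x_t)$ for $0\le t\le N$. We extend this sequence to $\Z$. For $t\le0$ we put $g_t:=c_tg_0$, where $c_t$ equals $1$ on $[-\tau,0]$, is affine on $[-2\tau,-\tau]$ and vanishes for $t\le-2\tau$. For $t\ge N$ we put
\[g_{t+1}:=g_t-L(K_\gamma g)_t.\]
By proposition \ref{linprop}, applied on the range of $P$ with the memory $L\gamma$ and $\alpha=0$, the projection of $g$ on this range is square summable. The terms of \eqref{main} depend only on this projection. Hence $G:=\|g\|_P$ is finite and
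\begin{equation}\label{split}
(\tau+1)\,a\,G^2\le\sum_{t\in\Z}\Big(2g_t\cdot(K_\gamma g)_t+\frac\tau a|(Dg)_t|_P^2\Big).
\end{equation}

Consider first the terms with $t<0$. We have $g_t\cdot(K_\gamma g)_t\le c_t\eta|g_0|^2$, $\sum_{t<0}c_t\le3\tau/2$ and $\sum_{t<0}(c_{t+1}-c_t)^2=1/\tau$. Moreover $\eta|g_0|^2\le2aF$ by \eqref{smooth}. So these terms contribute at most
\[\Big(3\tau+\frac1a\Big)\,2aF\le(3\pi+2)F\le12F.\]

For the other terms, replace $r_t$ by $0$ for $t\ge N$ and set
\[v_t:=(K_\gamma g)_t-P^{1/2}r_t,\qquad R^2:=\sum_{t\ge0}|r_t|^2,\qquad V^2:=\sum_{t\ge0}|v_t|^2.\]
By lemma \ref{cs}, $V\le\sqrt\eta\,(G+R)$. We have $x_{t+1}=x_t-v_t$ for $0\le t<N$, and $g_{t+1}=g_t-Lv_t$ for $t\ge N$. In both cases $|(Dg)_t|\le L|v_t|$, so that
\[\frac\tau a\sum_{t\ge0}|(Dg)_t|_P^2\le\frac{\tau\eta L^2}aV^2\le\tau LV^2.\]
The quantity $g_t\cdot v_t-\frac L2|v_t|^2$ is at most $f(x_t)-f(x_{t+1})$ for $0\le t<N$, and it equals $(|g_t|^2-|g_{t+1}|^2)/(2L)$ for $t\ge N$. By \eqref{smooth}, its sum over $t\ge0$ is at most
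\[f(x_0)-f(x_N)+\frac{|g_N|^2}{2L}\le F.\]
It follows that
\[2\sum_{t\ge0}g_t\cdot(K_\gamma g)_t\le2F+LV^2+2GR.\]

Inserting these three bounds in \eqref{split}, we get
\[(\tau+1)\,a\,G^2\le14F+2GR+(\tau+1)\,\eta L\,(G+R)^2.\]
We divide by $(\tau+1)a$ and use \eqref{abounds} to obtain
\[\eps G^2\le10F+\frac{10}3GR+R^2\le10F+\frac\eps2G^2+\Big(\frac{50}{9\eps}+1\Big)R^2,\]
which implies \eqref{gdest}.
\end{proof}

We can now answer the question of the introduction.

\begin{thm}\label{sharp}
Let $\eta,L>0$. Asynchronous gradient descent satisfies $\nabla f(x_t)\to0$, for every $f$ bounded from below with $L$-Lipschitz gradient, every $x_0$, every number of workers and all delays at most $\tau$, if and only if $\eta L<a_\tau$. In that case
\[\frac1N\sum_{t=0}^{N-1}|\nabla f(x_t)|^2\le\frac{20\,(f(x_0)-f_*)}{(1-\eta L/a_\tau)\,\eta N}\qquad\forall N\ge1.\]
\end{thm}

\begin{proof}
Sufficiency and the estimate follow from lemma \ref{embed} and theorem \ref{gdthm}. Conversely, let $\eta L\ge a_\tau$. Take $d=1$, $f(x)=Lx^2/2$, $x_0=1$ and $\tau+1$ workers answering in turn. Then $x_{t+1}=x_t-\eta Lx_{t-\tau}$, with $x_t=1$ for $-\tau\le t\le0$, so that
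\[\sum_{k\ge0}x_{k-\tau}\,w^k=\frac1{1-w+\eta Lw^{\tau+1}}.\]
By \eqref{oval}, this rational function has a pole in the closed unit disc. Its coefficients therefore do not tend to zero.
\end{proof}

\begin{rem}\label{pl}
Suppose in addition that $2\mu(f-f_*)\le|\nabla f|^2$ for some $\mu>0$, as is the case for strongly convex $f$. Then the convergence in theorem \ref{sharp} is geometric. Indeed, apply theorem \ref{gdthm} starting at time $n$, and put the difference between the true history and the constant one into $r$. By lemma \ref{cs}, $\sum_t|r_t|^2\le\eta\sum_{j=1}^\tau|\nabla f(x_n)-\nabla f(x_{n-j})|^2$. Hence \eqref{tail} holds for $\sigma_n:=\sum_{t>n}|\nabla f(x_t)|^2$.
\end{rem}

\subsection{Noisy gradients}

The same steps are admissible for the stochastic method. We use an auxiliary sequence, in the spirit of the perturbed iterates of \cite{ma}.

\begin{prop}\label{noise}
Let $\eta$, $\eps$ and $F$ be as in theorem \ref{gdthm}. Let $\xi_t$ be random vectors with $\E|\xi_t|^2\le\sigma^2$ and $\E(\xi_t\cdot\xi_s)=0$ for $s\ne t$. Let $\gamma\in\Gamma(\eta I)$, possibly random, and
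\[x_{t+1}=x_t-\sum_s\gamma_{t,s}\nabla f(x_s)-\eta\xi_t\quad(t\ge0),\qquad x_t=x_0\quad(t\le0).\]
Then
\[\frac1N\sum_{t=0}^{N-1}\E|\nabla f(x_t)|^2\le\frac{40F}{\eps\eta N}+\frac{114\,\eta L\sigma^2}{\eps^2}.\]
\end{prop}

\begin{proof}
Set $w_t:=0$ for $t\le0$ and $w_{t+1}:=(1-\eta L)w_t+\eta\xi_t$ for $t\ge0$. Since $\eta L<1$ and the $\xi_t$ are orthogonal, $\E|w_t|^2\le\eta\sigma^2/L$. The sequence $y:=x+w$ solves \eqref{relaxed} with
\[\sqrt\eta\,r_t=\sum_s\gamma_{t,s}\big(\nabla f(y_s)-\nabla f(x_s)\big)-\eta Lw_t.\]
By lemma \ref{cs}, $\sum_{t=0}^{N-1}|r_t|^2\le4\eta L^2\sum_{t=0}^{N-1}|w_t|^2$. It remains to apply \eqref{gdest} to each realization of $y$, to use $|\nabla f(x_t)|^2\le2|\nabla f(y_t)|^2+2L^2|w_t|^2$ and to take expectations.
\end{proof}

\section{Delays that are not balanced}\label{unbal}

We now drop the condition on the second marginal, and work in continuous time. Let $A_1,\dots,A_m$ be positive matrices with sum $P$, and let $\theta_k$ be measurable functions with $t-h\le\theta_k(t)\le t$. We consider
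\begin{equation}\label{cont}
\dot x(t)=-\sum_kA_k\nabla f\big(x(\theta_k(t))\big),\qquad t\ge0,
\end{equation}
with a continuous initial function on $[-h,0]$. Equation \eqref{cons} is the case $f(x)=|x|^2/2$, for which $L=1$ and $\eta=\lambda$.

\subsection{A sufficient condition}

Only a potential depending on $t$ is now available. The one we use is close to the Lyapunov-Krasovskii estimates for linear systems reviewed in \cite{fr}, which give a constant of the same size for the scalar equation.

\begin{thm}\label{fourthirds}
If $\eta Lh<4/3$, then every solution of \eqref{cont} satisfies $P\nabla f(x(t))\to0$. In particular, if $\lambda h<4/3$, every solution of \eqref{cons} tends to the constant vector with the same average as $x(0)$.
\end{thm}

\begin{proof}
Let $g$ be a Lipschitz function on $[t-h,t]$ and let $s\in[t-h,t]$. Write $p:=g(t-h)$, $q:=g(t)$ and $Y:=h\int_{t-h}^t|\dot g|^2$. Then $|p-q|^2\le Y$, and
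\[g(s)=\frac{p+q}2+w,\qquad w:=\frac12\int_{t-h}^s\dot g-\frac12\int_s^t\dot g,\qquad|w|^2\le\frac Y4.\]
Since $\frac49+\frac59=1$, we get
\[\begin{split}
\Big|g(s)-\frac35q\Big|^2&\le\frac94\Big|\frac p2-\frac q{10}\Big|^2+\frac95|w|^2\\
&=\frac9{80}|p-q|^2+\frac9{20}|p|^2-\frac9{100}|q|^2+\frac95|w|^2.
\end{split}\]
Expanding the left-hand side gives
\begin{equation}\label{onesided}
\frac65\,g(t)\cdot g(s)\ge|g(s)|^2+\frac9{20}\big(|g(t)|^2-|g(t-h)|^2\big)-\frac{9h}{16}\int_{t-h}^t|\dot g|^2.
\end{equation}

Now let $g:=\nabla f(x(\cdot))$, which is locally Lipschitz on $[0,\infty)$ and satisfies $|\dot g|_P^2\le\eta L^2|\dot x|^2$. Apply \eqref{onesided} to $A_k^{1/2}g$ with $s=\theta_k(t)$, and sum over $k$. By \eqref{cs1}, we obtain for a.e. $t\ge h$
\[-\frac65\frac d{dt}f(x(t))\ge\frac{|\dot x(t)|^2}\eta+\frac9{20}\big(|g(t)|_P^2-|g(t-h)|_P^2\big)-\frac{9h\eta L^2}{16}\int_{t-h}^t|\dot x|^2.\]
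Integrate over $[h,T]$. The integral of $|g(t)|_P^2-|g(t-h)|_P^2$ is at least $-\int_0^h|g|_P^2$, and $f\ge f_*$. Hence
\[\Big(1-\frac9{16}(\eta Lh)^2\Big)\int_h^T|\dot x|^2\]
is bounded from above independently of $T$, so that $\dot x$ and $\dot g$ are square integrable. Since $|Pg(t)+\dot x(t)|\le C\int_{t-h}^t|\dot x|$ for a.e. $t\ge h$, the function $Pg$ is square integrable too. Thus $Pg(t)\to0$. For \eqref{cons}, the kernel of $P$ consists of the constant vectors and the average of $x$ is conserved, which gives the last claim.
\end{proof}

\begin{rem}\label{discrete}
The piecewise affine interpolation of \eqref{agd} solves \eqref{cont} with $m=1$, $A_1=\eta I$ and $h=\tau+1$. Hence $\eta L<4/(3\tau+3)$ implies $\nabla f(x_t)\to0$ in \eqref{agd} for every $s$, balanced or not. This improves on $2/(2\tau+1)$ for all $\tau\ge2$.
\end{rem}

\subsection{Failure of the $3/2$ theorem}

We first explain where the construction comes from. Myshkis's extremal delay for $\dot x=-x(\theta)$ is $\theta(t)=\max(0,t-3/2)$ on $[0,5/2]$, and it gives $x(5/2)=-x(0)$. For this delay and a terminal cost, the adjoint state of \cite{bct} is proportional to $\min(t,1)$ on $(0,5/2]$. It vanishes as $t\to0^+$, so the memory can be changed on a short interval $[0,b]$ at a cost of order $b^2$. In a network, one link can use this interval to move the state by an amount of order $b$, and a second link can then read the displaced state.

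\begin{thm}\label{counter}
For every $n\ge3$, there are equal weights on the links of the complete graph with $n$ vertices, and periodic piecewise affine lags $t-\theta_k(t)\in[0,h]$, such that $\lambda h<3/2$ and \eqref{cons} has an unbounded solution.
\end{thm}

\begin{proof}
We work in the invariant space of vectors with zero sum. Take $h=3/2$ and, to begin with, all weights equal to $1/n$. Then $\sum_kA_k=I$ on this space, so $\lambda=1$. The Laplacians of two adjacent links are
\begin{equation}\label{BC}
B=\frac2n\,uu^T,\qquad C=\frac2n\,vv^T,\qquad|u|=|v|=1,\qquad u\cdot v=\frac12.
\end{equation}
Fix $b\in(0,1/2)$ and define the delays on $[0,5/2)$ as follows:
\begin{itemize}
\item on $[0,b)$, $\theta_k=0$ for the link $B$, and $\theta_k=b-3/2$ for the other links;
\item on $[b,3/2)$, $\theta_k=b$ for the link $C$, and $\theta_k=0$ for the other links;
\item on $[3/2,5/2)$, $\theta_k(t)=t-3/2$ for all the links.
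\end{itemize}
All the lags lie in $[0,3/2]$. The solution on $[0,5/2]$ depends only on $p:=x(0)$ and $z:=x(b-3/2)$, which can be chosen freely. With $y:=bBp+b(I-B)z$, it satisfies
\[x(t)=p-\frac tb\,y\ \mbox{ on }[0,b],\qquad x(t)=p-y-(t-b)(p-Cy)\ \mbox{ on }[b,3/2].\]
The corresponding data for the next interval of length $5/2$ are therefore
\[\begin{split}
p'&:=x(5/2)=x(3/2)-\int_0^1x(t)\,dt=-\Big(1-\frac{b^2}2\Big)(p-Cy)-\frac b2\,y,\\
z'&:=x(1+b)=-(I-C)y.
\end{split}\]
The map $(p,z)\mapsto(p',z')$ is polynomial in $b$ and has the form
\[\begin{pmatrix}-I&0\\0&0\end{pmatrix}+b\begin{pmatrix}CB&\ast\\ \ast&\ast\end{pmatrix}+O(b^2).\]
On $[5/2,5)$ we repeat the construction with $B$ and $C$ exchanged, and we extend the lags with period $5$. The map over one period is
\[\Phi(b)=\begin{pmatrix}I&0\\0&0\end{pmatrix}+b\begin{pmatrix}-(BC+CB)&\ast\\ \ast&\ast\end{pmatrix}+O(b^2).\]
The eigenvalue $1$ of $\Phi(0)$ is semisimple. By first order perturbation theory (\cite{ka}, Theorem II.2.3), it splits into eigenvalues $1-b\mu+o(b)$, where $\mu$ runs through the eigenvalues of $BC+CB$. Now \eqref{BC} gives
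\[(BC+CB)(u-v)=\frac2{n^2}(uv^T+vu^T)(u-v)=-\frac1{n^2}(u-v).\]
So we can fix a small $b$ for which the spectral radius of $\Phi(b)$ exceeds $1$.

Finally we keep these delays and multiply all the weights by $\lambda<1$. The map over one period depends continuously on $\lambda$, so its spectral radius still exceeds $1$ for $\lambda$ close to $1$.
\end{proof}

\begin{rem}
The best constant valid for all networks thus lies in $[4/3,3/2)$. We do not know its value. Nor do we know whether $4/3$ can be replaced by $3/2$ in theorem \ref{fourthirds} when there is a single delay and $f$ is not quadratic.
\end{rem}

\section{Examples}\label{exampl}

\subsection{Reading the same point several times}

Theorem \ref{sharp} relies on the fact that each new point is sent to one worker only. Take $\tau=2$ and $f(x)=x^2/2$, and use a discrete form of Myshkis's delay:
\[s(0)=s(1)=s(2)=0,\qquad s(3)=1,\qquad s(t+4)=s(t)+4.\]
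Then \eqref{agd} gives $x_{4k}=(1-4\eta+\eta^2)^kx_0$. For $x_0\ne0$ this is unbounded when
\[2-\sqrt2<\eta<a_2=\frac{\sqrt5-1}2,\]
that is, for steps ro ughly between $0.586$ and $0.618$. All these steps are stable for every balanced memory.

\subsection{A network in discrete time}

With the notation of \eqref{cons}, consider
\[x_{t+1}=x_t-\sum_kA_kx_{s_k(t)},\qquad0\le t-s_k(t)\le\tau.\]
Suppose that each $s_k$ is a bijection of $\Z$. This means that messages may overtake one another, independently on each link, but that none is lost or used twice. Then $\gamma_{t,s}:=\sum_{k:\,s_k(t)=s}A_k$ is a balanced memory. By proposition \ref{linprop}, applied on the vectors with zero sum, consensus is reached for all such delays when $\lambda<a_\tau$. By \eqref{oval}, this condition is also necessary. So for balanced delays depending on the link, the exact bound is known for every graph.

Without balance this fails even for $\tau=1$, where $a_1=1$. Take the triangle with weights $1/3$, and let $B$ and $C$ be as in \eqref{BC}. On the plane of vectors with zero sum, the iteration is
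\[x_{t+1}=(I-B_t)(x_t-x_{t-1}),\]
where $B_t$ is the sum of the $A_k$ over the links that have no delay at time $t$. Start from $x_{-1}=p$, $x_0=0$ and choose $(B_0,\dots,B_4)=(0,B,C,0,I)$. Then
\[x_1=-p,\quad x_2=-(I-B)p,\quad x_3=(I-C)Bp,\quad x_4=(I-CB)p,\quad x_5=0.\]
After five more steps with $B$ and $C$ exchanged, $p$ is replaced by $S^TSp$, where $S:=I-CB$. In the orthonormal basis in which $u=(1,0)$ and $v=(1/2,\sqrt3/2)$,
\[S=\begin{pmatrix}8/9&0\\-\sqrt3/9&1\end{pmatrix},\]
so the largest eigenvalue of $S^TS$ is at least $28/27$. These delays of period $10$ thus produce exponential growth for $\lambda=1$, and by continuity for some $\lambda<1$.

\end{document}
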